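# The Lévy–Itô decomposition in an arbitrary locally convex space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Lévy process with Radon marginals in a Hausdorff locally convex space has a càdlàg version, and we establish the Lévy–Itô decomposition in every such space. The compensated small jumps converge almost surely, locally uniformly in time, in the topology of the space. Earlier theorems required either nuclearity and equicontinuity, or a complete Suslin space and a locally reducible Lévy measure. The main tool is a simultaneous Egorov theorem for series of independent random variables. It also gives the Itô–Nisio theorem in every locally convex space.

## 1. Introduction

### 1.1 Definitions

Throughout, $E$ is a real Hausdorff locally convex space with dual $E'$ and completion $\hat E$. Probability spaces are complete. A *disk* is an absolutely convex set. For a compact disk $B\subset\hat E$, put
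$$B^\circ=\{f\in E':\sup_B|f|\le1\},\qquad \|x\|_B=\sup_{f\in B^\circ}|f(x)|.$$

A *Radon variable* is a Borel measurable map whose law is Radon. A *Radon semigroup* is a family $(\mu_t)_{t\ge0}$ of Radon probabilities on $E$ with $\mu_s*\mu_t=\mu_{s+t}$ and $\mu_t\to\mu_0=\delta_0$ weakly as $t\downarrow0$.

As in [7, Definition 3.4], a *Lévy process* $L$ in $E$ starts at $0$ and has independent, Borel measurable increments $L_t-L_s$ with laws $\mu_{t-s}$, for a Radon semigroup $(\mu_t)$.

A family of random vectors is *jointly Radon* if every countable subfamily is a Radon variable in the product space. This measurability property is automatic when each law is carried by a countable union of metrizable compact sets. Indeed, on a countable product of metrizable compact sets the Borel and product σ-fields agree, and all finite Borel measures are Radon. In particular, it is automatic under the hypotheses of [1], [7] and [8] recalled next.

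### 1.2 Known results

* Fonseca-Mora [7], improving on Üstünel [15], obtained càdlàg versions and the Lévy–Itô decomposition in the strong dual $\Phi'_\beta$ of a nuclear space $\Phi$. He assumes that the maps $L_t:\Phi\to L^0$, $t\le T$, are equicontinuous. For barrelled $\Phi$ this is automatic, and he shows that every infinitely divisible Radon law then comes from a Lévy process.
* In [8] he obtained càdlàg versions of cylindrical Lévy processes in duals of general locally convex spaces, assuming equicontinuity for the Sazonov topology.
* Baumgartner [1] proved the decomposition in complete locally convex Suslin spaces, assuming that the Lévy measure is *locally reducible*. This means that its small-jump part is a Lévy measure on a compactly embedded separable Banach space.
* At the level of laws, Dettweiler [6] proved the Lévy–Khintchine formula in complete locally convex spaces. Siebert [13, 14] showed that an infinitely divisible Radon probability on a quasi-complete locally convex space equals $\mu_1$ for a unique Radon semigroup (see the proof of [7, Theorem 3.2]).

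The decompositions in [1] and [7] sum the small jumps in a Banach or Hilbert subspace. Example 1 below shows that this is impossible in general.

### 1.3 Results

In the following theorems $E$ is arbitrary.

**Theorem 1 (càdlàg paths).**

**(a)** Every Radon semigroup on $E$ is the family of marginals of a jointly Radon càdlàg Lévy process in $E$.

**(b)** Every Lévy process $L$ in $E$ has a càdlàg version: there is a process $\tilde L$, càdlàg in $E$, with $P(\tilde L_t=L_t)=1$ for each $t$.

**(c)** Let $\Psi\subset E'$ be a subspace separating the points of $E$. Let $Z_t:\Psi\to L^0(P)$ be a cylindrical Lévy process, that is, linear maps such that each $(Z_t(f_1),\dots,Z_t(f_d))_{t\ge0}$ is a Lévy process in $\mathbb R^d$. The following are equivalent.

* There is a Radon semigroup with $\mathbb Ee^{iZ_t(f)}=\hat\mu_t(f)$ for all $t$ and $f\in\Psi$.
* On the same probability space there is a jointly Radon càdlàg Lévy process $X$ in $E$ with $f(X_t)=Z_t(f)$ a.s., for each $t$ and $f\in\Psi$.

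**Theorem 2 (Lévy–Itô decomposition).** Let $L$ be a jointly Radon Lévy process in $E$, taken càdlàg. Its jump measure $N$ is a Poisson random measure with intensity $dt\otimes\nu$. The measure $\nu$ is σ-finite and inner regular on $E$, and $\nu(E\setminus K)<\infty$ for some compact $K\subset E$.

Fix any such $K$. Let $A_n\subset K$ be any increasing Borel sets with $\nu(A_n)<\infty$ and $\nu(K\setminus\bigcup_n A_n)=0$. Put
$$J_t=\int_{(0,t]\times (E\setminus K)}x\,dN,\qquad M^n_t=\int_{(0,t]\times A_n}x\,dN-t\int_{A_n}x\,d\nu,$$
where the last integral is a weak integral with value in $\hat E$.

**(a)** There is a càdlàg Lévy process $M$ in $\hat E$ with the following property. For all $T,\varepsilon>0$ there is an event $\Omega_\varepsilon$ of probability greater than $1-\varepsilon$ such that $M^n_t(\omega)\to M_t(\omega)$ uniformly on $[0,T]\times\Omega_\varepsilon$. Up to indistinguishability, $M$ does not depend on $(A_n)$.

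**(b)** There are $b\in\hat E$ and a continuous centred Gaussian Lévy process $W$ in $E$ such that, almost surely,
$$L_t=tb+W_t+M_t+J_t\qquad\text{for all }t\ge0. \tag{1}$$
The process $W$ is independent of $N$, and $W,M,J$ are independent.

**(c)** If $B\supset K$ is a compact disk in $\hat E$ with $\mu_1(B)\ge0.999$, then
$$P\Big(\sup_{t\le1}\|M_t\|_B>6k\Big)\le2^{-k},\qquad k=1,2,\dots,$$
and the same bound holds for $W$.

**(d)** If $E$ is quasi-complete, then $b$, $M^n$ and $M$ lie in $E$. In general there are constants $c_n\in E$ such that $\int_{(0,t]\times A_n}x\,dN-tc_n$ converges in $E$ to $tb+M_t$, in the sense of (a).

**Theorem 3 (Itô–Nisio theorem).** Let $(Y_k)$ be a jointly Radon sequence of independent symmetric vectors in $E$. Suppose that $\prod_k\mathbb Ee^{if(Y_k)}=\hat\mu(f)$ for all $f\in E'$, where $\mu$ is a Radon probability on $E$. Then $\sum_kY_k$ converges in $E$ almost surely, and uniformly outside events of arbitrarily small probability.

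Theorem 3 extends the theorem of Itô and Nisio for separable Banach spaces [10]. It also extends Tsirelson's theorem on Gaussian series in locally convex spaces (see [2, Theorem 3.5.1]).

Combining Theorem 1(a) with Siebert's theorem gives the following.

**Corollary 4.** If $E$ is quasi-complete, every infinitely divisible Radon probability on $E$ is the law of $L_1$ for a càdlàg Lévy process satisfying (1).

**What is new.** Theorems 1 and 2 remove nuclearity and equicontinuity from [7]. They remove completeness, the Suslin property and local reducibility from [1]. Theorem 1(c) replaces the sufficient condition of [8] for a càdlàg Lévy version by a necessary and sufficient one. Example 2 shows that quasi-completeness cannot be dropped from Corollary 4.

The Hilbert space conclusions of [7] are retained under its hypotheses. Take for $K$ the Hilbert ball used there. By Minlos' theorem, $B$ in Theorem 2(c) can be the unit ball of a Hilbert space $\Phi'_q$. This ball is compact in a larger such space, in which $W$ and $M$ are therefore càdlàg.

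If $L$ is not jointly Radon, Theorem 1(b) still applies to $L$ itself. In that case we claim (1) only for the process $X$ given by Theorem 1(c), which satisfies $f(X_t)=f(L_t)$ a.s. for all $f\in E'$ and $t$.

## 2. Facts about Radon measures

We use the following standard facts; see [3, Chapters 7 and 8] and [12].

**(R1)** A finite Radon measure on a locally convex space is determined by its Fourier transform on any separating subspace of the dual. Every Borel set agrees almost everywhere with a set in the σ-field generated by that subspace. In particular, independence of Radon variables can be tested on linear functionals.

**(R2)** A countable product of Radon probabilities has a Radon extension, and Fubini's theorem holds for its Borel sets. A bounded, uniformly tight family of Radon measures on $E$ is relatively compact among Radon measures for weak convergence.

**(R3)** If $Y$ is a Radon variable and $A$ is an event, then $P(A\cap\{Y\in\cdot\})$ is Radon, so it is carried by its support. Hence, after removing a single null set from $A$,
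$$|f(Y(\omega))|\le\|f(Y)\|_{L^\infty(A)}\qquad\text{for all }f\in E',\ \omega\in A.$$

**(R4)** A map on a Radon probability space is *Lusin* if it is continuous on compact sets of measure arbitrarily close to $1$. Lusin maps are Radon variables, and extended-real random variables are Lusin. Countable tuples, continuous images and almost uniform limits of Lusin maps are Lusin. If $U$ and $v\circ U$ are Lusin, then $v$ is Lusin for the law of $U$, because a continuous surjection of compact Hausdorff spaces is a quotient map.

**(R5)** Let $\lambda$ be a Radon probability and $P$ a complete probability. Every measure-preserving homomorphism $\theta$ from the measure algebra of $\lambda$ to that of $P$ is induced by a measurable map $\Lambda$. That is, $\Lambda^{-1}(A)$ represents $\theta(A)$ for each Borel set $A$ [9, 343B and 416W].

We also need a simple observation.

**(R6)** Let $Z:E'\to L^0$ be linear with $\mathbb Ee^{iZ(f)}=\hat\mu(f)$, where $\mu$ is Radon on $\hat E$. For each compact disk $B$ there is an event $C$ with $P(C)\ge\mu(B)$ such that, for every $f\in B^\circ$, we have $|Z(f)|\le1$ a.s. on $C$.

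To see this, take $C=\bigcap_n\{|Z(f_n)|\le1\}$, where the sequence $(f_n)\subset B^\circ$ minimizes the probability of this intersection.

## 3. A simultaneous Egorov theorem

The main difficulty is that each functional $f$ has its own exceptional set, and no countable family of functionals need suffice. We construct one Egorov set that works for all of them.

Let $D\subset\mathbb R$ be countable and let $\mathcal G_0,\mathcal G_1,\dots$ be independent σ-fields. For $k\ge1$, let $(\mathcal G_k(t))_{t\in D}$ be an increasing family of sub-σ-fields of $\mathcal G_k$. For $l<n\le\infty$, put
$$\mathcal F_n=\bigvee_{k\le n}\mathcal G_k,\qquad \mathcal H_{l,n,t}=\bigvee_{l<k\le n}\mathcal G_k(t).$$
By independence,
$$\mathbb E[h\mid\mathcal H_{l,n,t}]=\mathbb E\big[\mathbb E[h\mid\mathcal H_{l,\infty,t}]\mid\mathcal F_n\big].$$
Applying Doob's inequality twice, as in Cairoli's inequality [5], gives for each $l$
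$$\Big\|\sup_{n>l,\ t\in D}\big|\mathbb E[h\mid\mathcal H_{l,n,t}]\big|\Big\|_2\le4\|h\|_2. \tag{2}$$

Call a family of real random variables $(Z,\xi_k(t))_{k\ge1,\,t\in D}$ *admissible* if:

* **(A1)** $\xi_k(t)$ is $\mathcal G_k(t)$-measurable.
* **(A2)** For every finite set $F$ of indices and all $t_k\in D$, the variable $Z-\sum_{k\in F}\xi_k(t_k)$ is independent of $\bigvee_{k\in F}\mathcal G_k(t_k)$.
* **(A3)** The sums $s_n(t)=\sum_{k\le n}\xi_k(t)$ satisfy, for every $\delta>0$,
$$\lim_{l\to\infty}\ \sup_{n>l,\ t\in D}P(|s_n(t)-s_l(t)|>\delta)=0.$$

**Lemma 5.** Let $C\in\mathcal F_\infty$ with $P(C)>0$.

**(i)** For every $\varepsilon>0$ there is an event $C'$ with $P(C')>1-\varepsilon$ such that *every* admissible family with $Z\in L^\infty(C)$ satisfies
$$\lim_{m,n\to\infty}\ \sup_{t\in D}\|s_n(t)-s_m(t)\|_{L^\infty(C')}=0.$$

**(ii)** If $P(C)\ge0.999$, there is an event $C''$ with $P(C'')\ge1-64P(C^c)$ and the following property. Suppose an admissible family has $|Z|\le1$ a.s. on $C$ and $P(|s_n(t)|\le3)\ge\frac12$ for all $n,t$. Then $|s_n(t)|\le5$ a.s. on $C''$ for all $n,t$.

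*Proof.* (i) Put
$$d_l=\big|1_C-P(C\mid\mathcal F_l)\big|,\qquad \Delta_l=\sup_{n>l,\ t\in D}\mathbb E[d_l\mid\mathcal H_{l,n,t}].$$
Martingale convergence and (2) give $\|\Delta_l\|_2\to0$. Choose $l_1<l_2<\cdots$ with $P(\Delta_{l_i}>1/i)<\varepsilon2^{-i}$, and set
$$C'=\bigcap_i\{\Delta_{l_i}\le1/i\}.$$
This event does not depend on any admissible family.

Now take an admissible family with $z=\|Z\|_{L^\infty(C)}<\infty$. It suffices to show that
$$\sup_{n>l_i,\ t\in D}\|s_n(t)-s_{l_i}(t)\|_{L^\infty(C')}\to0\qquad(i\to\infty).$$
We use a gliding hump argument. Suppose the convergence fails. After possibly changing the sign of the whole family, there is $\delta>0$ such that, for infinitely many $i$, some block
$$\eta_i=s_{n_i}(t_i)-s_{l_i}(t_i),\qquad n_i>l_i,$$
exceeds $\delta$ on a non-null subset of $C'$. For these $i$, write $\mathcal H_i=\mathcal H_{l_i,n_i,t_i}$. The event
$$H_i=\{\eta_i>\delta,\ \mathbb E[d_{l_i}\mid\mathcal H_i]\le1/i\}\in\mathcal H_i$$
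has positive probability and is independent of $\mathcal F_{l_i}$. Hence, for $G\in\mathcal F_{l_i}$ with $P(G)>0$,
$$\begin{aligned}
|P(C\cap G\cap H_i)-P(C\cap G)P(H_i)|
&=\big|\mathbb E\big[(1_C-P(C\mid\mathcal F_{l_i}))1_G1_{H_i}\big]\big|\\
&\le\mathbb E[d_{l_i}1_{H_i}]\le P(H_i)/i.
\end{aligned}$$
Dividing by $P(G\cap H_i)=P(G)P(H_i)$ gives
$$|P(C\mid G\cap H_i)-P(C\mid G)|\le\frac1{iP(G)}. \tag{3}$$
This bound holds however small $P(H_i)$ is.

By (3) and (A3), we can choose $i(1)<i(2)<\cdots$ inductively so that $l_{i(r+1)}\ge n_{i(r)}$ and, with $G_r=\bigcap_{j\le r}H_{i(j)}$,
$$P(C\mid G_r)>\tfrac12P(C),\qquad P(|\eta_{i(r)}|>2^{-r})<2^{-r}.$$
By the Borel–Cantelli lemma, $R_r=Z-\sum_{j\le r}\eta_{i(j)}$ converges a.s. to a finite limit.

On the other hand, $R_r\le z-r\delta$ a.s. on $C\cap G_r$, and $R_r$ is independent of $G_r$ by (A2). Therefore
$$P(R_r\le z-r\delta)=P(R_r\le z-r\delta\mid G_r)>\tfrac12P(C)$$
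for all $r$. This contradicts the convergence of $R_r$.

(ii) Let
$$C''=\Big\{\sup_{n,t}P(C^c\mid\mathcal H_{0,n,t})<\tfrac12\Big\}.$$
By (2) and Chebyshev's inequality, $P(C'')\ge1-64P(C^c)>\frac12$.

Fix $s=s_n(t)$ and put $\varphi(u)=P(|u+Z-s|\le1)$. By (A1) and (A2),
$$\varphi(s)=P(|Z|\le1\mid\mathcal H_{0,n,t})>\tfrac12\qquad\text{a.s. on }C''.$$
The set $\{\varphi>\frac12\}$ has diameter at most $2$, since two events of probability greater than $\frac12$ intersect. It meets $[-3,3]$, since $C''\cap\{|s|\le3\}$ is non-null. So it is contained in $[-5,5]$. ∎

**Proposition 6.** Let $\mu$ be a Radon probability on $\hat E$, and let $Z:E'\to L^0(\mathcal F_\infty)$ be linear with $\mathbb Ee^{iZ(f)}=\hat\mu(f)$. Let $(Y_k(t))_{k\ge1,\,t\in D}$ be jointly Radon in $\hat E$, and put $S_n(t)=\sum_{k\le n}Y_k(t)$. Assume that $(Z(f),f(Y_k(t)))$ is admissible for each $f\in E'$, and that for some compact disk $B_0$,
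$$P(|f(S_n(t))|\le3)\ge\tfrac12\qquad\text{for all }f\in B_0^\circ,\ n,\ t. \tag{4}$$

Then for each $\varepsilon>0$, $S_n(t,\omega)$ converges in $\hat E$ uniformly on $D\times\Omega_\varepsilon$, for an event $\Omega_\varepsilon$ of probability greater than $1-\varepsilon$. If moreover $\mu(B_0)\ge0.999$, then
$$P\big(S_n(t)\in5B_0\text{ for all }n,t\big)>\tfrac12. \tag{5}$$

*Proof.* In $\hat E$, closed absolutely convex hulls of compact sets are compact. Choose a compact disk $B\supset B_0$ with $\mu(B^c)<\min(0.001,\varepsilon/128)$. Take $C$ from (R6). Take $C'$ and $C''$ from Lemma 5, using $\varepsilon/2$ in part (i), and put $\Omega_\varepsilon=C'\cap C''$.

Apply (R3) to the countably many Radon variables $S_n(t)-S_m(t)$, $0\le m<n$, and remove the resulting null set from $\Omega_\varepsilon$. By Lemma 5(ii) and the bipolar theorem, $S_n(t,\omega)\in5B$ on $D\times\Omega_\varepsilon$.

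Since $B^\circ$ is absorbing, $Z(f)\in L^\infty(C)$ for every $f\in E'$. By Lemma 5(i), each sequence $f(S_n(t,\omega))$ is therefore uniformly Cauchy on $D\times\Omega_\varepsilon$.

The differences $S_n-S_m$ lie in the compact set $10B$, on which the weak and original topologies coincide. Hence $S_n$ is uniformly Cauchy in $\hat E$, and it converges uniformly.

For (5), take $B=B_0$ and use only $C''$. ∎

*Proof of Theorem 3.* We may work on $E^{\mathbb N}$ with the law of $(Y_k)$. By Lévy's equivalence theorem, $Z(f)=\sum_kf(Y_k)$ converges a.s. for each $f$.

Let $D$ be a single point, let $\mathcal G_0$ be trivial, and let $\mathcal G_k(t)=\mathcal G_k=\sigma(Y_k)$. Admissibility is clear. If $B_0$ is a compact disk with $\mu(B_0)\ge\frac34$, Lévy's inequality gives (4).

By Proposition 6 the series converges almost uniformly in $\hat E$. By (R4) and (R1), its sum is a Radon variable with law $\mu$. So the sum lies in $E$ almost surely. ∎

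## 4. Radon semigroups

Fix a Radon semigroup $(\mu_t)$ on $E$. The next two lemmas let us dispense with completeness.

**Lemma 7.** For each $T$, the family $\{\mu_t:t\le T\}$ is uniformly tight in $E$.

*Proof.* Let $\varepsilon<\frac14$, and choose a compact $H\subset E$ with $\mu_T(H)>1-\varepsilon$. Since $\mu_T=\mu_t*\mu_{T-t}$, Fubini's theorem gives $x_t\in E$ with $\mu_t(H+x_t)>1-\varepsilon$. It suffices to show that $\{x_t:t\le T\}$ is relatively compact in $E$.

Take an ultrafilter on $[0,T]$, with limit $r$. Choose a compact $H_r\subset E$ with $\mu_r(H_r)>1-\varepsilon$. Let $O$ be a symmetric open neighbourhood of $0$. For $t$ close to $r$ we have $\mu_{|t-r|}(O)>1-\varepsilon$, so the semigroup property gives $\mu_t(H_r+O)>1-2\varepsilon$. Thus $H+x_t$ meets $H_r+O$, that is,
$$x_t\in(H_r-H)+O.$$
Since $H_r-H$ is compact and $O$ is arbitrary, $x_t$ converges along the ultrafilter to a point of $H_r-H\subset E$. As $E$ is regular, this proves relative compactness. ∎

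**Lemma 8 (Ottaviani's inequality).** Let $S_0=0,S_1,\dots,S_n$ be the partial sums of independent, jointly Radon vectors. Let $H$ be compact, with $P(S_n-S_k\notin H)\le\varepsilon\le\frac12$ for $0\le k\le n$. Then
$$P(S_k\in H-H\text{ for all }k)\ge1-2\varepsilon.$$

*Proof.* If $S_k\notin H-H$ and $S_n-S_k\in H$, then $S_n\notin H$. Decomposing according to the first exit from $H-H$ gives $(1-\varepsilon)P(\text{an exit occurs})\le\varepsilon$. ∎

In complete spaces, the Lévy–Khintchine formula below is due to Dettweiler [6]. We give a proof because we need $\nu$ to be σ-finite and to live on $E$.

**Proposition 9.** There is a σ-finite, inner regular Borel measure $\nu$ on $E$ with $\nu(\{0\})=0$ and $\nu(E\setminus K)<\infty$ for some compact $K\subset E$. For each such $K$ there are $b,e_1,e_2,\ldots\in\hat E$ such that $\hat\mu_t=e^{t\psi}$, where
$$\psi(f)=if(b)-\frac12\sum_jf(e_j)^2+\int_E\big(e^{if}-1-if1_K\big)\,d\nu. \tag{6}$$
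If $B\supset K$ is a compact disk in $\hat E$ with $\mu_1(B)\ge0.9$, then $b$ and the $e_j$ lie in the span of $B$, and
$$\sum_jf(e_j)^2+\int_Kf^2\,d\nu\le3\qquad(f\in B^\circ). \tag{7}$$

*Proof. Step 1: construction of $\nu$.* Put $\lambda_n=n\mu_{1/n}$. Given $\varepsilon<\frac12$, use Lemma 7 to choose a compact $H\subset E$ with $\mu_t(H)\ge1-\varepsilon$ for $t\le1$. Let $K_\varepsilon=(H-H)-(H-H)$. Lemma 8, applied to $n$ independent vectors with law $\mu_{1/n}$, gives $\mu_{1/n}(K_\varepsilon)^n\ge1-2\varepsilon$. Hence
$$\sup_n\lambda_n(E\setminus K_\varepsilon)\le-\log(1-2\varepsilon). \tag{8}$$

For finite $F\subset E'$, let $\pi_F=(f)_{f\in F}:E\to\mathbb R^F$ and $h_F=1\wedge|\pi_F|^2$. The measures $h_F\lambda_n$ have bounded mass by the finite-dimensional theory, and they are uniformly tight by (8). Along one fixed free ultrafilter on $\mathbb N$, they converge weakly to finite Radon measures $\sigma_F$. These satisfy $h_{F'}\sigma_F=h_F\sigma_{F'}$.

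Put $\nu_F=1_{\{h_F>0\}}h_F^{-1}\sigma_F$. For $F\subset F'$, the measure $\nu_F$ is the restriction of $\nu_{F'}$ to $\{h_F>0\}$. So $\nu=\sup_F\nu_F$ is an inner regular Borel measure with $\nu(\{0\})=0$, and it agrees with $\nu_F$ on $\{h_F>0\}$.

The function $h_F^{-1}1_{\{h_F>0\}\setminus K_\varepsilon}$ is lower semicontinuous. So (8) gives $\nu(E\setminus K_\varepsilon)\le-\log(1-2\varepsilon)$.

If $\varphi\in C_b(\mathbb R^F)$ vanishes near $0$, then $(\varphi\circ\pi_F)/h_F$ extends by zero to an element of $C_b(E)$. Therefore $\int\varphi\circ\pi_F\,d\nu=\lim\int\varphi\circ\pi_F\,d\lambda_n$ along the ultrafilter. By [11, Corollary 8.9], the image of $\nu$ under $\pi_F$, restricted to $\mathbb R^F\setminus\{0\}$, is the Lévy measure of the image of $\mu_1$.

*Step 2: the formula.* Fix $K$ as in the statement. The function $\pi_F(1_K-1_{\{|\pi_F|\le1\}})$ is bounded and vanishes outside a set of finite $\nu$-measure. So we may change the truncation in the finite-dimensional Lévy–Khintchine formula. By uniqueness in that formula, $\hat\mu_t=e^{t\psi}$ with
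$$\psi(f)=i\ell(f)-\tfrac12Q(f)+\int(e^{if}-1-if1_K)\,d\nu,$$
where $\ell$ is linear on $E'$ and $Q$ is a nonnegative quadratic form.

Fix $B$ as in the statement. For $f\in B^\circ$ and $|s|\le1$,
$$\operatorname{Re}e^{\psi(sf)}\ge0.9\cos1-0.1>e^{-1}.$$
Thus $-\operatorname{Re}\psi(f)\le1$. By continuity in $s$, also $|\operatorname{Im}\psi(f)|<\pi/2$. Since $1-\cos u\ge u^2/3$ and $|\sin u-u|\le u^2$ for $|u|\le1$, we obtain
$$Q(f)+\int_Kf^2d\nu\le3,\qquad |\ell(f)|\le\frac\pi2+3+\nu(E\setminus K).$$

Because $B$ is compact, the bipolar theorem shows that a linear form on $E'$ bounded on $B^\circ$ is evaluation at a point of a multiple of $B$. So $\ell(f)=f(b)$ with $b$ in the span of $B$.

Choose an orthonormal basis, indexed by a set $I'$, of the Hilbert space obtained from $(E',Q)$. Its coordinate forms are bounded on $B^\circ$. They are therefore given by nonzero vectors $e_j$ in the span of $B$, and $Q(f)=\sum_{j\in I'}f(e_j)^2$.

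*Step 3: countability.* Let $(V_i)_{i\in I}$ be a maximal family of Borel subsets of $K$ with $0<\nu(V_i)<\infty$ and pairwise $\nu$-null intersections. We show that $I$ and $I'$ are countable.

For each $f$, only countably many $i$ have $\int_{V_i}f^2d\nu>0$. By maximality, these $V_i$ cover $K\cap\{f\ne0\}$ up to a null set, since each set $\{|f|>1/m\}$ has finite measure.

On a product probability space, take independent standard Gaussians $g_j$ and Poisson random measures $N_i$ and $N_*$, with intensities $\nu|_{V_i}$ and $\nu|_{E\setminus K}$. Put
$$\zeta_j(f)=g_jf(e_j),\qquad \zeta_i(f)=\int_{V_i}f\,d(N_i-\nu),$$
$$Z(f)=f(b)+\int f\,dN_*+\sum_{\alpha\in I\sqcup I'}\zeta_\alpha(f).$$
The sum has countably many nonzero terms and converges in $L^2$. The map $Z$ is linear and has Fourier transform $\hat\mu_1$.

The event $C$ of (R6) has positive probability and depends on countably many coordinates. Suppose $\alpha$ is not one of them, and let $f\in B^\circ$. For large $a$, the event
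$$C\cap\{|Z(f)-\zeta_\alpha(f)|\le a\}$$
has positive probability and is independent of $\zeta_\alpha(f)$. On it, $|\zeta_\alpha(f)|\le a+1$ almost surely. So $\zeta_\alpha(f)$ is bounded.

A bounded infinitely divisible variable is constant, so $\zeta_\alpha(f)$ has variance zero. By scaling, this holds for all $f\in E'$. If $\alpha\in I'$, this says $e_\alpha=0$. If $\alpha\in I$, it says that the nonzero Radon measure $\nu|_{V_\alpha}$ has support $\{0\}$. Both are impossible.

Hence $I$ and $I'$ are countable. The measure $\nu$ is inner regular, and it is finite on compact subsets of $E\setminus\{0\}$. So maximality gives $\nu(K\setminus\bigcup_iV_i)=0$, and $\nu$ is σ-finite. If $I'$ is finite, complete the sequence $(e_j)$ with zeros. ∎

## 5. Proofs of Theorems 1 and 2

Fix a Radon semigroup, the objects $\nu,K,b,e_j$ of Proposition 9, and sets $A_n$ as in Theorem 2. Fix a compact disk $B\supset K$ with $\mu_1(B)\ge0.999$.

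### Step 1: a model in $\hat E$

Put $A_0=\emptyset$, $V_0=E\setminus K$, and $V_k=A_k\setminus A_{k-1}$ for $k\ge1$. Let $\Omega^*$ be a countable Radon product whose coordinates are:

* real Brownian motions $\beta_j\in C[0,\infty)$;
* for each $k\ge0$ with $\nu(V_k)>0$, a sequence of exponential waiting times of rate $\nu(V_k)$ and a sequence of marks in $V_k$ with law $\nu|_{V_k}/\nu(V_k)$.

The arrival times and marks form a Poisson random measure $N$ with intensity $dt\otimes\nu$. Almost surely all arrival times are distinct and all marks are nonzero.

Define $J$ and $M^n$ as in Theorem 2. The weak integrals exist because $K\subset B$. Put $M^0=0$ and $Y_k(t)=M^k_t-M^{k-1}_t$. All these vectors are Lusin.

Fix an integer $T\ge1$, let $D=\mathbb Q\cap[0,T]$, and put
$$Z(f)=Tf(b)+f(J_T)+\sum_j\beta_j(T)f(e_j)+\sum_kf(Y_k(T)).$$
The series converge in $L^2$, and $Z$ has Fourier transform $\hat\mu_T$ by (6).

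We apply Proposition 6 to $(Y_k(t))$. Take
$$\mathcal G_k(t)=\sigma\big(f(Y_k(s)):f\in E',\ s\le t\big),\qquad\mathcal G_k=\mathcal G_k(T),$$
and let $\mathcal G_0$ be generated by $J$ and the $\beta_j$. Condition (A1) is clear, and (A2) follows from independence of increments. Condition (A3) follows from
$$\mathbb Ef(M^n_t-M^l_t)^2\le T\int_{K\setminus A_l}f^2\,d\nu\to0.$$
By (7) and Chebyshev's inequality, (4) holds with $B_0=\sqrt T\,B$.

The same argument applies to the summands $\beta_j(t)e_j$, with their natural filtrations and with $\mathcal G_0$ generated by $N$. Thus the limits
$$M_t=\lim_nM^n_t,\qquad W_t=\sum_j\beta_j(t)e_j$$
exist uniformly on $D\times\Omega_\varepsilon$, for events $\Omega_\varepsilon$ of probability greater than $1-\varepsilon$. By right-continuity of the partial sums, they exist uniformly on $[0,T]\times\Omega_\varepsilon$.

Since $T$ and $\varepsilon$ are arbitrary, $M$ is a.s. càdlàg and $W$ is a.s. continuous in $\hat E$. Each $M_t$ and $W_t$ is Lusin. Put
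$$X_t=tb+W_t+M_t+J_t.$$
By (R4), (R1) and (6), $X$ is a jointly Radon Lévy process in $\hat E$ with marginals $\mu_t$. The processes $W,M,J$ are independent Lévy processes, and $W$ is centred Gaussian and independent of $N$. Locally uniform convergence implies convergence of the jumps, so the jump measure of $X$ is $N$.

### Step 2: the paths of $X$ and $W$ lie in $E$

By Lemma 7, choose a compact $H\subset E$ with $\mu_t(H)>1-\varepsilon$ for $t\le T$. Apply Lemma 8 to finite sets of times increasing to $D$. With probability at least $1-2\varepsilon$, we get $X_t\in H-H$ for all $t\in D$.

The set $H-H\subset E$ is compact, hence closed in $\hat E$. On this event it therefore contains all values and left limits of $X$ on $[0,T]$. So $X$ is a.s. càdlàg in $E$. This proves **Theorem 1(a)**.

Let $\gamma_t$ be the law of $W_t$. Since $\gamma_1$ is a convolution factor of $\mu_1$, there is $x\in\hat E$ with $\gamma_1(H+x)>1-\varepsilon$. By symmetry, $\gamma_2(H-H)>1-2\varepsilon$. By Gaussian scaling, the compact set
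$$\{sy:0\le s\le\sqrt{T/2},\ y\in H-H\}\subset E$$
has $\gamma_t$-measure greater than $1-2\varepsilon$ for all $t\le T$. The argument just given for $X$ now shows that the paths of $W$ lie in $E$.

### Step 3: Theorem 2(c) and (d) for the model

By (5) with $T=1$,
$$P\Big(\sup_{t\le1}\|M_t\|_B>5\Big)\le\tfrac12.$$
For finite $F\subset B^\circ$, the process $\pi_F(M)$ is a finite-dimensional Lévy process whose jumps are at most $1$ in the maximum norm. Consider the successive times at which it has moved by more than $5$ from its position at the previous such time. Each displacement is at most $6$. The strong Markov property gives
$$P\Big(\sup_{t\le1}\max_{f\in F}|f(M_t)|>6k\Big)\le2^{-k}.$$
These events correspond to an upward directed family of open subsets of $\hat E^{\mathbb Q\cap[0,1]}$. The law of $M$ on that space is Radon, so the bound passes to their union. The proof for $W$ is identical. This gives (c).

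If $E$ is quasi-complete, we can choose $B\subset E$. Then $b$ and the compensators lie in $E$, and so does $M_t=X_t-tb-W_t-J_t$.

In general, fix one $\omega_0$ at which the conclusions of Steps 1 and 2 hold, and put
$$c_n=\int_{(0,1]\times A_n}x\,dN(\omega_0)-(X_1-W_1-J_1)(\omega_0)\in E.$$
Then
$$c_n-\Big(\int_{A_n}x\,d\nu-b\Big)=(M^n_1-M_1)(\omega_0)\to0.$$
This gives (d).

### Step 4: transfer to a given process

Let $\Omega_0^*$ be a set of full measure on which the preceding path properties hold. The map $U=(X_q)_{q\in\mathbb Q_+}$ is Lusin with values in $E^{\mathbb Q_+}$. Let $\lambda$ be its law.

On $\Omega_0^*$, the value of $U$ determines the path of $X$. It therefore determines $N$, $J$, $M^n$, $M$ and $W$. By (R4), each of $X_t,W_t,M_t,M_t^n,J_t$ and each count $N(A)$ is a $\lambda$-Lusin function of $U$. Moreover, $U(\Omega_0^*)$ contains a σ-compact set of full $\lambda$-measure.

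Let $\Lambda$ be any Radon variable with law $\lambda$. Substituting $\Lambda$ for $U$ in these functions gives processes with the same joint laws and the same path properties. If convergence in the model is uniform on a compact set $\Gamma\subset\Omega_0^*$, then after substitution it is uniform on $\{\Lambda\in U(\Gamma)\}$. This event has probability at least that of $\Gamma$.

Now let $L$ be a jointly Radon càdlàg Lévy process with marginals $\mu_t$. By (R1), $\Lambda=(L_q)_{q\in\mathbb Q_+}$ has law $\lambda$. The substituted process agrees a.s. with $L$ at rational times, hence at all times. So $L$ has the asserted decomposition.

Finally, let $M$ and $M'$ come from two choices of $(A_n)$. Both $f(M_t)$ and $f(M'_t)$ equal the $L^2$ compensated Poisson integral of $f$ over $(0,t]\times K$. Both $M_t$ and $M'_t$ are Lusin functions of $\Lambda$, so their difference is a Radon variable. By (R1) it vanishes a.s., and right-continuity gives indistinguishability. This proves **Theorem 2**.

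### Step 5: cylindrical processes

The second condition in Theorem 1(c) clearly implies the first. Assume the first. Then $(Z_q(f))_{q\in\mathbb Q_+,\,f\in\Psi}$ has the same finite-dimensional distributions as the family of functions $x\mapsto f(x_q)$ under $\lambda$.

By (R1), these functions generate the measure algebra of $\lambda$. Matching the two families therefore defines a measure-preserving homomorphism into the measure algebra of $P$. By (R5), there is a Radon variable $\Lambda$ with law $\lambda$ such that $f(\Lambda_q)=Z_q(f)$ a.s.

Step 4 gives a jointly Radon càdlàg Lévy process $X$ with $X_q=\Lambda_q$. By stochastic continuity, $f(X_t)=Z_t(f)$ a.s. for every $t$. This proves **Theorem 1(c)**.

### Step 6: versions of an arbitrary Lévy process

Let $L$ be any Lévy process. Let $X$ and $\Lambda$ be given by Step 5 for $Z_t(f)=f(L_t)$, $f\in E'$.

Suppose two Radon variables satisfy $f(Y)=f(Y')$ a.s. for each $f$. By (R1), the measures $P(A\cap\{Y\in\cdot\})$ and $P(A\cap\{Y'\in\cdot\})$ agree for every event $A$. Consequently, for each closed set $H$ and all $s\le t$,
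$$\{L_t-L_s\in H\}=\{X_t-X_s\in H\}\quad\text{up to a null set}. \tag{9}$$

Fix $T$ and $\varepsilon$. Choose a compact $\Gamma\subset\Omega_0^*$ of measure greater than $1-\varepsilon$ with two properties: both series of Step 1 converge uniformly on $[0,T]\times\Gamma$, and there the paths of $X$ stay in a fixed compact set $H_0\subset E$. Put $\Omega_\varepsilon=\{\Lambda\in U(\Gamma)\}$.

On $\Gamma$, each $\beta_j$ ranges over a compact set of continuous functions. By uniform convergence, the paths of $W$ on $[0,T]$ are therefore equicontinuous over $\Omega_\varepsilon$.

Let $H_{n,m}$ be the closure of the set of all increments $X_t(\omega)-X_s(\omega)$ such that
$$\begin{gathered}\omega\in\Omega_\varepsilon,\qquad0\le s\le t\le T,\qquad t-s\le1/m,\\ X(\omega)\text{ has no jump in }A_n\cup(E\setminus K)\text{ during }(s,t].\end{gathered} \tag{10}$$
Such an increment equals
$$(t-s)\Big(b-\int_{A_n}x\,d\nu\Big)+(W_t-W_s)+(M_t-M^n_t)-(M_s-M^n_s).$$
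Choosing first $n$ and then $m$, we see that every closed neighbourhood of $0$ contains some $H_{n,m}$.

Let $D\supset\mathbb Q_+$ be a countable set of times. Apply (9) to the countably many sets $H_0,H_{n,m}$ and to times in $D$. Almost surely on $\Omega_\varepsilon$:

* $L_t\in H_0$ for all $t\in D\cap[0,T]$;
* $L_t-L_s\in H_{n,m}$ whenever $s,t\in D$ satisfy (10).

For each $n$, the path of $X$ has only finitely many jumps in $A_n\cup(E\setminus K)$ during $[0,T]$. Hence, on $[0,T)$, the restriction $L|_D$ is right-continuous and is Cauchy from each side at every point. Its one-sided limits exist in the compact set $H_0$.

Since $T$ and $\varepsilon$ are arbitrary,
$$\tilde L_t=\lim_{q\downarrow t,\ q\in\mathbb Q}L_q$$
a.s. exists for all $t$ and is càdlàg in $E$. Taking $D=\mathbb Q_+\cup\{t\}$ shows that $\tilde L_t=L_t$ a.s. This proves **Theorem 1(b)**. ∎

## 6. Two examples

Every barrelled space $E$ is the strong dual of a nuclear space. Indeed, $\Phi=(E',\sigma(E',E))$ is nuclear because it carries a weak topology, and barrelledness gives $\Phi'_\beta=E$.

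**Example 1 (no Banach space reduction).** Let $E_1$ be $\ell^\infty$ with the topology of uniform convergence on norm-compact subsets of $\ell^1$. This space is complete. Its norm balls are compact and metrizable, so it is Suslin.

Let $N^{(n)}$ be independent Poisson processes with rates $1/n$, and put $L_t=(N^{(n)}_t)_{n\ge1}$. Since
$$\sum_nP(N_T^{(n)}\ge2)\le\sum_n\frac{T^2}{2n^2}<\infty,$$
the paths are a.s. norm-bounded on each $[0,T]$. On norm balls the topology of $E_1$ is that of coordinatewise convergence. So $L$ is a càdlàg Lévy process in $E_1$. Its Lévy measure is $\nu=\sum_nn^{-1}\delta_{u_n}$, where the $u_n$ are the unit vectors.

By the Banach–Steinhaus theorem, every bounded disk $B\subset E_1$ is norm-bounded. For small $\alpha>0$, the set $\alpha B$ therefore contains no $u_n$, and
$$\nu(E_1\setminus\alpha B)=\infty.$$
Thus $\nu$ is not locally reducible in the sense of [1]. Moreover, whatever finite part of $\nu$ is removed, infinitely many jumps outside $\alpha B$ remain in every time interval. So the small-jump process is not càdlàg in any normed space continuously embedded in $E_1$.

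Now map $E_1$ into the barrelled space $E_2=\mathbb R^{\ell^1}$ by $x\mapsto(\langle x,a\rangle)_{a\in\ell^1}$. Bounded subsets of $E_2$ again pull back to norm-bounded sets, so the same conclusions hold in $E_2$.

Hence, without equicontinuity, the Hilbert space form of the decomposition in [7] fails even in the dual of a nuclear space. Theorem 2 applies to both processes.

**Example 2 (Corollary 4 needs a completeness hypothesis).** Let $N^{(n)}$ be independent Poisson processes with rates $n!$, and put
$$X_t=(N^{(n)}_t-n!\,t)_n\in\mathbb R^{\mathbb N},\qquad x_t=(\lfloor n!\,t\rfloor-n!\,t)_n.$$
Let $G$ be the Borel group of integer sequences $k$ with $k_n=o(n!)$, and let $F$ be its real linear span. Since $\sum_n\operatorname{Var}(N_t^{(n)}/n!)<\infty$, we have $X_t\in x_t+G$ a.s.

For rational $t$, the sequence $x_t$ has finite support, so $x_t\in F$.

For irrational $t$, we claim that $x_t\notin F$. Otherwise $x_t=\sum_{j\le d}c_jk^{(j)}$ with $k^{(j)}\in G$. Apply to each coordinate a $\mathbb Q$-linear map $\varphi:\mathbb R\to\mathbb Q$ with $\varphi(1)=0$ and $\varphi(t)=1$. This gives
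$$-n!=\sum_{j\le d}\varphi(c_j)k^{(j)}_n=o(n!),$$
which is absurd.

Choose a linear hyperplane $E\subset\mathbb R^{\mathbb N}$ containing $F$ but not $x_{\sqrt2}$. It is barrelled, because a subspace of finite codimension in a barrelled space is barrelled [4]. So $E$ is the strong dual of a nuclear space.

For rational $t$, the law of $X_t$ is a Radon measure on $E$. Hence the law of $X_1$ is infinitely divisible on $E$. A Lévy process in $E$ with this law at time $1$ would have the law of $X_{\sqrt2}$ at time $\sqrt2$. That law is carried by $x_{\sqrt2}+G$, which is disjoint from $E$. So no such process exists.
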